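\documentclass[a4paper,11pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\Z}{\mathbb{Z}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Odd-Sunflowers of Every Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
An \emph{odd-sunflower} is a family of at least two sets in which every covered element has odd degree. The constant in the Erd\H os--Szemer\'edi sunflower problem tends to $2$ as the number of petals grows. We prove that nothing of the kind happens for odd-sunflowers: any $1.851^n$ subsets of an $n$-element set contain odd-sunflowers of every odd size between a constant and an exponential function of $n$. We also show that the threshold for exponentially large odd-sunflowers is essentially the threshold for finding a single one. Both results have analogues for degrees congruent to $1$ modulo $q$. If $q$ is a prime power, then $(2-\frac1{25q})^n$ sets force such a configuration, and the saving is optimal up to a factor of $O(\log q)$.
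\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

In this paper, a \emph{family} consists of distinct nonempty subsets of $[n]=\{1,\dots,n\}$, and the \emph{degree} of an element is the number of members containing it. A family of $r\ge3$ sets is a \emph{sunflower with $r$ petals} if every degree is $0$, $1$ or $r$. Erd\H os and Rado~\cite{ER} conjectured that, for fixed $r$, exponentially many $k$-element sets always contain such a sunflower. See~\cite{ALWZ} for a breakthrough on this problem. According to~\cite{CDF}, a proof of the conjecture is given in a recent preprint of OpenAI; we do not use it.
\smallskip

We work in the setting of Erd\H os and Szemer\'edi~\cite{ES}, where the ground set is fixed. If $f(n)$ is the largest size of a family avoiding certain configurations, we call $\limsup f(n)^{1/n}$ the \emph{capacity} of these configurations. Let $\mu(r)$ be the capacity of sunflowers with $r$ petals, and let $\mu=\mu(3)$. Naslund and Sawin~\cite{NS} showed that $\mu<1.89$. Buci\'c, He and Lee~\cite{BHL} recently proved that $\mu(r)<2$ for every $r$, as conjectured by Erd\H os and Szemer\'edi. The best published estimates are
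\begin{equation}\label{eq:known}
\mu<1.8505\qquad\text{and}\qquad 2-O\Bigl(\frac{\log\log r}{r}\Bigr)\le\mu(r)\le 2-\frac{2}{er^2}.
\end{equation}
The lower bound is due to Deuber \emph{et al.}~\cite{DEGKM}, and the upper bounds to Della Fiore and Costa~\cite{CDF}. In particular, $\mu(r)\to2$: additional petals have an exponential price.
\smallskip

Frankl, Pach and P\'alv\"olgyi~\cite{FPP} introduced \emph{odd-sunflowers}, which are the case $q=2$ of the following notion.

\begin{definition}
Let $q\ge2$ be an integer. A family of at least two sets is a \emph{mod $q$ sunflower} if every nonzero degree is congruent to $1$ modulo $q$. Its \emph{size} is the number of its sets.
\end{definition}

Let $f_q(n)$ be the largest size of a family with no mod $q$ sunflower, and let $\mu_q$ be the corresponding capacity. In the notation of~\cite{FPP}, we have $f_2=f_{odd}$ and $\mu_2=\mu_{odd}$. It is shown there that $1.502<\mu_{odd}\le\mu$, and the authors ask whether $\mu_{odd}<\mu$; see also~\cite{PT}. We compare the two notions when the number of sets is large. Our first result says that, for mod $q$ sunflowers, large size comes essentially for free.

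\begin{theorem}\label{thm:partition}
Let $q\ge2$. Every family $\F\subset2^{[n]}$ can be partitioned into at most $qf_q(n)$ parts, each of which is a mod $q$ sunflower or a single set. In particular, if $|\F|>qf_q(n)$, then $\F$ contains a mod $q$ sunflower of size at least $|\F|/(qf_q(n))$.
\end{theorem}

A family with no mod $q$ sunflower needs $|\F|$ parts, so the number of parts is optimal up to the factor $q$. It follows that the capacity remains $\mu_q$ if we forbid only those mod $q$ sunflowers whose size exceeds a given subexponential function of $n$.
\smallskip

Next, we prescribe the size exactly. Let $\mu_q(r)$ be the capacity of mod $q$ sunflowers of size $r$. Only the case $r\equiv1\pmod q$ is interesting, as otherwise we can take all sets through a fixed element. Let $\nu_{q,t}$ be the capacity obtained by forbidding all mod $q$ sunflowers whose size is at most $t$ and congruent to $1$ modulo $q$. Put $\nu_q=\inf_t\nu_{q,t}$. A sunflower with $q+1$ petals is a mod $q$ sunflower, so
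\begin{equation}\label{eq:chain}
\mu_q\le\nu_q\le\mu(q+1).
\end{equation}

\begin{theorem}\label{thm:sizes}
For every $q\ge2$ and $\varepsilon>0$, there are $r_0$ and $c>0$ with the following property. If $n$ is large enough and $|\F|\ge(\nu_q+\varepsilon)^n$, then $\F$ contains a mod $q$ sunflower of size $r$ for every $r\equiv1\pmod q$ with $r_0\le r\le(1+c)^n$. Consequently, $\mu_q(r)\to\nu_q$ as $r\to\infty$ through such values.
\end{theorem}

For odd-sunflowers this gives the following. Part (i) answers the analogue of the question of~\cite{FPP} for configurations of $r$ sets, when $r$ is large.

\begin{corollary}\label{cor:odd}\leavevmode
\begin{enumerate}
\item[(i)] As $r\to\infty$ through odd values, $\mu_2(r)$ converges to a limit in $[\mu_{odd},\mu]$. Hence $\mu_2(r)<1.851<\mu(r)$ for all large odd $r$.
\item[(ii)] There is an absolute constant $c>0$ such that, for large $n$, every family of at least $(2-c)^n$ sets contains odd-sunflowers of all odd sizes from $3$ to $(1+c)^n$.
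\item[(iii)] For every $\varepsilon>0$ there are $r_0$ and $c>0$ such that, for large $n$, every family of at least $(\mu_{odd}+\varepsilon)^n$ sets contains odd-sunflowers of all odd sizes from $n+r_0$ to $(1+c)^n$. Here $\mu_{odd}$ cannot be replaced by a smaller constant.
\end{enumerate}
\end{corollary}

Finally, we consider the dependence on $q$. Together, \eqref{eq:known} and \eqref{eq:chain} give $\nu_q\le2-\Omega(q^{-2})$. For prime powers, we find the correct exponent of $q$.

\begin{theorem}\label{thm:modular}
Let $q$ be a prime power. If $n$ is large enough, then every family of at least $(2-\frac1{25q})^n$ subsets of $[n]$ contains a mod $q$ sunflower of size $q+1$ or $2q+1$. Moreover,
\[
2-O\Bigl(\frac{\log q}{q}\Bigr)\le\mu_q\le\nu_q\le2-\frac1{25q}.
\]
\end{theorem}

A mod $q$ sunflower of size $q+1$ is an ordinary sunflower. Thus, allowing just one further size improves the known saving from order $q^{-2}$ to order $q^{-1}$.

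Our results fall short of the two main questions in this direction. We do not decide whether $\mu_{odd}<\mu$, and we do not improve the bounds \eqref{eq:known} for ordinary sunflowers.
\smallskip

The first two theorems rest on a property that ordinary sunflowers lack: disjoint mod $q$ sunflowers can be merged whenever their \emph{unions} form a mod $q$ sunflower. The proof of Theorem~\ref{thm:modular} adapts the local separator method of~\cite[Section~2]{CDF}, which follows the work~\cite{BHL}. We combine it with the prime power polynomial familiar from the paper of Alon, Friedland and Kalai~\cite{AFK}.
\smallskip

Section~\ref{sec:partition} contains the proof of Theorem~\ref{thm:partition}. In Section~\ref{sec:rich}, we find a mod $q$ sunflower of bounded size whose union contains exponentially many members of the family. In Section~\ref{sec:pad}, we enlarge it to any admissible size, which yields Theorem~\ref{thm:sizes} and Corollary~\ref{cor:odd}. Theorem~\ref{thm:modular} is proved in Section~\ref{sec:modular}. We close with some open problems.

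\section{Proof of Theorem \ref{thm:partition}}\label{sec:partition}

Fix $q\ge2$. A subfamily of $\F$ is a \emph{piece} if it is a mod $q$ sunflower or consists of a single set. The \emph{union} of a piece is the union of its members. Two pieces are \emph{disjoint} if they have no member in common; their unions may well intersect.

\begin{lemma}\label{lem:merge}
Let $\HH_1,\dots,\HH_j$ be pairwise disjoint pieces, where $j\ge2$, and let $U_1,\dots,U_j$ be their unions, not necessarily distinct. Suppose that for every $x\in\bigcup U_i$, the number of indices $i$ with $x\in U_i$ is congruent to $1$ modulo $q$. Then $\HH_1\cup\dots\cup\HH_j$ is a mod $q$ sunflower.
\end{lemma}

\begin{proof}
The degree of $x$ in $\HH_i$ is congruent to $1$ if $x\in U_i$, and it is $0$ otherwise. As the pieces are disjoint, these degrees add up.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:partition}]
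Partition $\F$ into as few pieces as possible. By minimality, Lemma~\ref{lem:merge} applies to no collection of these pieces. Therefore, no $q+1$ of them have the same union, and the distinct unions form a family with no mod $q$ sunflower. So there are at most $qf_q(n)$ pieces.
\end{proof}

\section{Small Sunflowers with Rich Unions}\label{sec:rich}

Call a piece \emph{proper} if its size is congruent to $1$ modulo $q$. To control sizes, we merge pieces in a bounded number of rounds. We merge only pieces whose unions are far apart, so that each round enlarges the unions by a positive fraction of the ground set.

Let $h$ denote the binary entropy function. We use the standard fact that, for $\alpha\le1/2$, a Hamming ball of radius $\alpha n$ in $2^{[n]}$ contains at most $2^{h(\alpha)n}$ sets.

\begin{lemma}\label{lem:rich}
For every $q,t\ge2$ and $\varepsilon>0$, there are $L$ and $\delta>0$ with the following property. If $n$ is large enough and $|\F|\ge(\nu_{q,t}+\varepsilon)^n$, then $\F$ has a proper piece of size at most $t^L$ whose union contains at least $2^{\delta n}$ members of $\F$.
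\end{lemma}

\begin{proof}
Let $g(n)$ be the largest size of a family with no proper mod $q$ sunflower of size at most $t$. For large $n$, we have $g(n)\le(\nu_{q,t}+\varepsilon/2)^n$. Choose an integer $L\ge4$ and $\delta>0$ such that
\[
2^{\delta+h(2/L)}(\nu_{q,t}+\varepsilon/2)<\nu_{q,t}+\varepsilon,
\]
and put $K=2^{\delta n}2^{h(2/L)n}g(n)$. If $n$ is large, then
\begin{equation}\label{eq:room}
|\F|\ge2K(2t)^L.
\end{equation}

Suppose that the union of every proper piece of size at most $t^L$ contains fewer than $2^{\delta n}$ members of $\F$. We prove the following statement by induction on $i=0,1,\dots,L$.
\begin{quote}
There are at least $|\F|/(2t)^i$ pairwise disjoint proper pieces, each of size at most $t^i$ and with a union of more than $in/L$ elements.
\end{quote}
For $i=L$ this is absurd, so the lemma will follow.

For $i=0$, take the single sets. Now let $i<L$, and consider any collection of more than $K$ of the pieces obtained at stage $i$. Since the pieces are disjoint, our assumption implies that fewer than $2^{\delta n}$ of them can share the same union. Hence, there are more than $2^{h(2/L)n}g(n)$ distinct unions. Selecting greedily, we find more than $g(n)$ unions whose pairwise symmetric differences have more than $2n/L$ elements.

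By the definition of $g(n)$, some $j$ of the selected unions form a mod $q$ sunflower, where $2\le j\le t$ and $j\equiv1\pmod q$. By Lemma~\ref{lem:merge}, the corresponding pieces merge into a single piece. It is proper, and its size is at most $t^{i+1}$. If $U$ and $U'$ are two of the $j$ unions, then the union of the new piece has at least
\[
|U\cup U'|=\frac{|U|+|U'|+|U\triangle U'|}{2}>\frac{(i+1)n}{L}
\]
elements.

Set the new piece aside, and repeat this step as long as more than $K$ pieces of stage $i$ remain unused. By \eqref{eq:room}, we use up at least half of them, and each step uses at most $t$. So we obtain at least $|\F|/(2t)^{i+1}$ pairwise disjoint pieces, as required.
\end{proof}

\section{Zero-Sum Subfamilies}\label{sec:pad}

A family is \emph{zero-sum} if all its degrees are divisible by $q$. For $q=2$, these are the even-sunflowers of~\cite{FPP}. If a zero-sum family lies inside the union of a piece and has no member in common with it, then adding it to the piece gives a larger piece. We find such families of two consecutive admissible sizes by a counting argument of a standard type.

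\begin{lemma}\label{lem:zero}
For every $q\ge2$ and $\delta>0$, there is an $\ell_0$ with the following property. If $n$ is large enough and $\A\subset2^{[n]}$ has $N\ge2^{\delta n}$ members, then for some $2\le\ell\le\ell_0$ it has a zero-sum subfamily of size $q\ell$ and one of size $q(\ell+1)$.
\end{lemma}

\begin{proof}
Identify sets with their characteristic vectors in $\Z_q^n$. Let $p_j$ be the distribution of the sum of $j$ independent, uniformly chosen members of $\A$, and put
\[
a_j=\Bigl(\sum_{v\in\Z_q^n}p_j(v)^q\Bigr)^{1/q}.
\]
We have $a_0=1$ and $a_j\ge\max_vp_j(v)\ge q^{-n}$. Also $a_{j+1}\le a_j$, because $p_{j+1}$ is an average of translates of $p_j$.

Let $M=\lceil4\log_2q/\delta\rceil$ and $\ell_0=3M$. The product of the $M$ ratios $a_{\ell-2}/a_{\ell+1}$, for $\ell=2,5,\dots,3M-1$, is at most $q^n$. Choose $\ell$ for which this ratio is at most $q^{n/M}\le2^{\delta n/4}$. Then, for both $j=\ell$ and $j=\ell+1$,
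\begin{equation}\label{eq:flat}
a_{j-1}\le a_{j-2}\le2^{\delta n/4}a_j.
\end{equation}

Fix one of these two values of $j$. Fill a $q\times j$ array with independent, uniformly chosen members of $\A$. Let $E$ be the event that all $q$ rows have the same sum, so that $\Pr(E)=a_j^q$. Fix two positions in the array. We bound the probability that $E$ occurs and these two entries are equal. If the positions are in different rows, then by H\"older's inequality this probability is
\[
\frac1{N^2}\sum_{x\in\A}\sum_vp_{j-1}(v-x)^2p_j(v)^{q-2}\le\frac{a_{j-1}^2a_j^{q-2}}{N}.
\]
If they are in the same row, it is
\[
\frac1{N^2}\sum_{x\in\A}\sum_vp_{j-2}(v-2x)p_j(v)^{q-1}\le\frac{a_{j-2}a_j^{q-1}}{N}.
\]
By \eqref{eq:flat}, both bounds are at most $2^{-\delta n/2}\Pr(E)$. There are fewer than $(qj)^2$ pairs of positions. Hence, for large $n$, some array has equal row sums and $qj$ distinct entries. The total sum of these entries is $q$ times a row sum, which is zero.
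\end{proof}

\begin{lemma}\label{lem:pad}
For every $q\ge2$ and $\delta>0$, there is an $r_1$ such that the following holds for large $n$. Let $\HH$ be a proper piece whose union contains at least $2^{\delta n}$ members of $\F$. Then, for every $r\equiv1\pmod q$ with $|\HH|+r_1\le r\le2^{\delta n/2}$, the family $\F$ contains a mod $q$ sunflower of size $r$.
\end{lemma}

\begin{proof}
We may assume that $|\HH|\le2^{\delta n/2}$. Let $\A$ consist of the members of $\F\setminus\HH$ that lie in the union of $\HH$. Apply Lemma~\ref{lem:zero} to $\A$, with $\delta/2$ in place of $\delta$, and delete the two zero-sum families that it provides. Repeat this as long as at least $2^{\delta n/2}$ sets remain.

Each round deletes at most $q(2\ell_0+1)$ sets. Thus, for large $n$, some value $\ell\le\ell_0$ occurs in at least $2^{\delta n/2}$ rounds. Families found in different rounds have no member in common.

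Let $r_1=q\ell_0^2$. The integer $u=(r-|\HH|)/q$ is at least $\ell^2$, so $u=a\ell+b(\ell+1)$ for some integers $a,b\ge0$. Clearly, $a+b\le2^{\delta n/2}$. Using $a+b$ different rounds, add to $\HH$ exactly $a$ zero-sum families of size $q\ell$ and $b$ of size $q(\ell+1)$. Neither the union nor any degree modulo $q$ changes, and the new size is $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sizes}]
Choose $t\ge2$ with $\nu_{q,t}\le\nu_q+\varepsilon/2$, and apply Lemma~\ref{lem:rich} with $\varepsilon/2$. Lemma~\ref{lem:pad} then gives the first assertion, with $r_0=t^L+r_1$ and $1+c=2^{\delta/2}$. Hence $\mu_q(r)\le\nu_q+\varepsilon$ for all $r\ge r_0$ congruent to $1$ modulo $q$. On the other hand, $\mu_q(r)\ge\nu_{q,r}\ge\nu_q$ by the definitions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:odd}]
Part (i) follows from Theorem~\ref{thm:sizes}, \eqref{eq:known} and \eqref{eq:chain}.

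For (ii), Theorem~\ref{thm:sizes} and the bound $\nu_2<1.8505$ take care of all odd sizes from some absolute constant $r_0$ on. For each of the finitely many odd $r<r_0$, we have $\mu(r)<2$ by~\cite{BHL}, and a sunflower with $r$ petals is an odd-sunflower.

For (iii), add the new element $n+1$ to every member of $\F$, and apply Theorem~\ref{thm:partition}. We get an odd-sunflower of size at least $|\F|/(2f_2(n+1))\ge2^{\delta n}$, for some $\delta=\delta(\varepsilon)>0$. Its size is the degree of $n+1$, so it is odd. Its characteristic vectors lie in $\mathbb F_2^{n+1}$. As long as more than $n+1$ of them remain, we can delete a nonempty subfamily with sum zero. This preserves the parity of all degrees, and therefore the union as well. After removing the element $n+1$, we are left with a proper piece of $\F$ of size at most $n+1$, whose union contains at least $2^{\delta n}$ members of $\F$. Now apply Lemma~\ref{lem:pad}. The constant $\mu_{odd}$ is best possible by its definition.
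\end{proof}

\section{Prime Power Moduli}\label{sec:modular}

We begin with the lower bound in Theorem~\ref{thm:modular}. It comes from a direct sum, as in~\cite{FPP}, and it is valid for every $q\ge2$.

\medskip
\textbf{Construction:} Take $\lfloor(n-1)/(2q-2)\rfloor$ disjoint blocks of size $2q-2$ in $[n-1]$. Let $\F$ consist of the sets formed by the element $n$ and exactly $q-1$ elements of each block.
\medskip

Suppose that $r$ of these sets form a mod $q$ sunflower. Looking at the element $n$, we see that $r\equiv1\pmod q$. If they cover $u$ elements of a block, then summing the degrees in this block gives $u\equiv r(q-1)\equiv q-1\pmod q$. Since $q-1\le u\le2q-2$, we have $u=q-1$. So the sets agree on every block, a contradiction. Therefore,
\[
\mu_q\ge\binom{2q-2}{q-1}^{1/(2q-2)}\ge2\,(2q-1)^{-1/(2q-2)}=2-O\Bigl(\frac{\log q}{q}\Bigr).
\]

For the upper bound, let $q$ be a power of the prime $p$, and put $m=3(q-1)$. Let $\F$ be a $k$-uniform family with no mod $q$ sunflower of size $q+1$ or $2q+1$. Let $s$ be a positive integer with $s\le k$ and $ms\le n-k$.

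Consider the chains $C\subset A\subset H\subset[n]$ whose sets have sizes $k-s$, $k$ and $k+s$. Write $\F[C,H]=\{B\in\F:C\subset B\subset H\}$, and view the members of this family as $0$--$1$ vectors with $2s$ coordinates, indexed by $H\setminus C$. Call the chain \emph{good} if $A\in\F$ and the indicator function $1_A$ of the member $A$ agrees on $\F[C,H]$ with a polynomial over $\mathbb F_p$ of degree at most $s/2$.

\begin{lemma}\label{lem:good}
Let $A\in\F$, and let $C\subset A$ have size $k-s$. If $R_1,\dots,R_m$ are pairwise disjoint $s$-element subsets of $[n]\setminus A$, then at least one of the chains $C\subset A\subset A\cup R_j$ is good.
\end{lemma}

\begin{proof}
For an integer $y\ge0$, put
\[
Q(y)=\sum_{i=0}^{q-1}(-1)^i\binom yi.
\]
Then $Q(0)=1$, and $Q(y)=(-1)^{q-1}\binom{y-1}{q-1}$ for $y\ge1$. By Lucas' theorem, $Q(y)$ is nonzero modulo $p$ if and only if $q$ divides $y$. If $y$ is a sum of $0$--$1$ variables, then $\binom yi$ is their $i$-th elementary symmetric polynomial. So $Q(y)$ has degree at most $q-1$ in these variables.

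Let $\F_j=\F[C,A\cup R_j]$. For $(B_1,\dots,B_m)\in\F_1\times\dots\times\F_m$ and $x\in A\setminus C$, set
\[
y_0=|\{j:B_j\ne A\}|,\qquad y_x=|\{j:x\notin B_j\}|,\qquad P=Q(y_0)\prod_{x\in A\setminus C}Q(y_x)\in\mathbb F_p.
\]

Suppose that $P\ne0$ and $y_0>0$. Then $q$ divides every $y_x$, and $y_0\in\{q,2q\}$. Each $B_j\ne A$ meets $R_j$, since $|B_j|=|A|$, so these sets are distinct. Together with $A$, they form a family of $y_0+1$ sets. In this family, the elements of $C$ have degree $y_0+1$, an element $x\in A\setminus C$ has degree $y_0+1-y_x$, and all other degrees are at most $1$. This is a mod $q$ sunflower of size $q+1$ or $2q+1$, contrary to our assumption. Since $P=1$ when $y_0=0$, we conclude that
\begin{equation}\label{eq:diag}
P=1_A(B_1)\cdots1_A(B_m).
\end{equation}

Assume now that none of the $m$ chains is good. Then, for each $j$, there is a linear functional $\lambda_j$ on $\mathbb F_p^{\F_j}$ that takes the value $1$ at $1_A$ and vanishes on all polynomials of degree at most $s/2$. By \eqref{eq:diag}, we have $(\lambda_1\otimes\dots\otimes\lambda_m)(P)=1$.

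On the other hand, let us expand $P$, using $y_0=\sum_j(1-1_A(B_j))$. Each term is a constant times a product of at most $q-1$ factors $1_A(B_j)$ and a monomial of total degree at most $(q-1)s$ in the coordinates of $B_1,\dots,B_m$. There are at least $2(q-1)$ indices $j$ for which $1_A(B_j)$ does not occur. For one of them, the monomial has degree at most $s/2$ in the coordinates of $B_j$, so $\lambda_j$ annihilates the term. Thus $(\lambda_1\otimes\dots\otimes\lambda_m)(P)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:layer}
We have $|\F|\le m(2s+1)e^{-s/4}\binom nk$.
\end{lemma}

\begin{proof}
Choose a chain $C\subset A\subset H$ uniformly at random. Given $A$ and $C$, the set $H\setminus A$ has the same distribution as each member of a uniformly random sequence $R_1,\dots,R_m$ as in Lemma~\ref{lem:good}. Hence the chain is good with probability at least $|\F|/\bigl(m\binom nk\bigr)$.

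Now condition on $C$ and $H$ instead. Then $A$ is uniformly distributed among $\binom{2s}{s}\ge4^s/(2s+1)$ sets. The functions $1_A$ for which the chain is good are linearly independent, and they lie in the span of the multilinear monomials of degree at most $s/2$. By Hoeffding's inequality, their number is at most
\[
\sum_{i\le s/2}\binom{2s}{i}\le4^se^{-s/4}.
\]
So the chain is good with probability at most $(2s+1)e^{-s/4}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:modular}]
Let $\F$ be any family with no mod $q$ sunflower of size $q+1$ or $2q+1$. Put $s=\lfloor n/(4m)\rfloor$, and apply Lemma~\ref{lem:layer} to the $k$-element members of $\F$, for each $k$ with $n/4\le k\le3n/4$. By Hoeffding's inequality, at most $2e^{-n/8}2^n$ subsets of $[n]$ have a size outside this range. Therefore,
\[
|\F|\le\bigl(m(2s+1)e^{-s/4}+2e^{-n/8}\bigr)2^n=\bigl(2e^{-1/(48(q-1))}+o(1)\bigr)^n.
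\]
For $z=1/(48(q-1))$, we have $2e^{-z}\le2-2z+z^2<2-\frac1{25q}$. This proves the first assertion, and it shows that $\nu_q\le\nu_{q,2q+1}\le2-\frac1{25q}$. The lower bound is given by the Construction.
\end{proof}

\section{Concluding remarks}

Corollary~\ref{cor:odd} places a natural constant between the two capacities compared in~\cite{FPP}:
\[
\mu_{odd}\le\nu_2=\lim_{r\to\infty,\ r\text{ odd}}\mu_2(r)\le\mu.
\]
We do not know whether either inequality is strict. The first one is an equality precisely when odd-sunflowers of bounded size appear at the same exponential threshold as arbitrary ones.

A factor of $\log q$ separates the two savings in Theorem~\ref{thm:modular}. If the Construction has the right order of magnitude, then \eqref{eq:known} gives $\mu_q<\mu(q+1)$ for all large prime powers $q$. This would be the mod $q$ counterpart of the inequality $\mu_{odd}<\mu$.

It is also natural to ask for a version of Theorem~\ref{thm:partition} that does not depend on the ground set. Pyber~\cite{Py} proved that the edges of every simple graph can be partitioned into at most four subgraphs in which all nonzero degrees are odd. The following statement would extend this to hypergraphs. It would also strengthen the conjecture of~\cite{FPP} that $k$-uniform odd-sunflower-free families have at most $c^k$ members.

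\begin{conjecture}
There is a constant $c$ such that every $k$-uniform family can be partitioned into at most $c^k$ parts, each of which is an odd-sunflower or a single set.
\end{conjecture}

\end{document}
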